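\documentclass[12pt, reqno, letterpaper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern, amssymb, amsmath, amsthm, tikz-cd, hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{THM}{Theorem}[section]
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{COR}[THM]{Corollary}
\newtheorem*{THMA}{Theorem A}
\newtheorem*{THMB}{Theorem B}
\theoremstyle{definition}
\newtheorem{DEF}[THM]{Definition}
\newtheorem{EXP}[THM]{Example}
\newtheorem{RMK}[THM]{Remark}

\def\bb{\mathbb}
\def\scr{\mathcal}
\def\E{\mathbf E}
\def\F{\mathbf F}
\def\X{\mathbf X}
\def\Th{\mathrm{Th}}
\def\HF{\mathrm{HF}}
\def\CF{\mathrm{CF}}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\keywd}[1]{\textbf{\boldmath #1}}

\title[Truncated Floer homotopy types]{Truncated Floer homotopy types without obstruction theory}
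\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bonciocat has shown that an $N$-truncated flow category, oriented in a connective $\bb E_1$-ring spectrum $R$, determines a module pro-spectrum over $\tau_{\le N-3}R$. This yields Steenrod operations on Floer cohomology, as well as generalized Floer (co)homology theories. The original proof supplies the missing Pontryagin--Thom maps by obstruction theory. We give an explicit formula instead: the module is the colimit of a zigzag of connective covers, each involving only $N$ consecutive degrees of the flow category. The key step consists of two long exact sequences. We also show that the pro-spectrum itself is invariant under continuation, which had been left open for monotone Lagrangians.
\end{abstract}
\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

A \emph{Floer homotopy type} is a spectrum, or an inverse system of spectra, whose cellular chain complex is a given Floer complex. Cohen--Jones--Segal \cite{CJS} proposed to build it from the \emph{flow category} of compactified spaces of trajectories, using their Pontryagin--Thom collapses as attaching maps. Cohen \cite{Coh} showed that orientations in a ring spectrum $R$ can take the place of framings, the outcome being an $R$-module. Later treatments include those of Abouzaid--Blumberg \cite{AB}, Bonciocat \cite{Bon0} and Hedenlund--Oldervoll \cite{HO}.

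These constructions take moduli spaces of every dimension as input. For a monotone Lagrangian, disk bubbling leaves only those whose index is less than the minimal Maslov number $N$. Porcelli--Smith \cite{PS1} developed a bordism theory for such \emph{truncated} flow categories, and conjectured a relation to modules over Postnikov truncations. Bonciocat then proved the following result \cite[Thm.~A]{Bon}, of which we give a new proof.

\begin{THMA}
Let $3\le N\le\infty$, and let $R$ be a connective $\bb E_1$-ring spectrum. Every $R$-oriented $N$-truncated flow category $\scr F$ determines a pro-object $\X(\scr F)$ in modules over $T=\tau_{\le N-3}R$. Its cohomology with coefficients in any $\pi_0R$-module $A$ is Floer cohomology, whence an action of the Steenrod algebra over $T$,
\[ \scr A^*_A(T)\quad\circlearrowleft\quad \HF^*(\scr F;A). \]
Any $T$-module $Z$ with finitely many nonzero homotopy groups likewise gives generalized Floer (co)homology groups of $\scr F$. (See {\sc Thm.~\ref{thm:main}}.)
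\end{THMA}

The proof in \cite[\S1.5]{Bon} makes the collapse maps strictly associative, extends them inductively over all missing moduli spaces, and repeats the induction in families to see that the extension does not matter. We need none of these three steps. The generators of degrees $d-N+1,\dots,d$ form a finite flow category in which nothing is missing, so they have a classical homotopy type $W_d$ over $T$. Sliding this \emph{window} gives maps $W_d\to W_{d+1}$. When the degrees are bounded below, the module we want is
\begin{equation}\tag{$*$}\label{eq:zig}
X=\colim\big(\cdots\to\tau_{\ge d-1}W_d\leftarrow\tau_{\ge d}W_d\to\tau_{\ge d}W_{d+1}\leftarrow\cdots\big).
\end{equation}
The reason is that $T$ has no homotopy above degree $N-3$. As the window slides, the connective cover therefore sees the cells which enter at the top, and not those which leave at the bottom. The formula is functorial, so letting the lower bound on the degrees tend to $-\infty$ gives the pro-object.

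The modules $W_d$ are those of \cite{CJS,Coh}, and they are the ingredient that the two proofs share. We include their construction, so that no result of \cite{Bon,Bon0} is used for Theorem~A. The operation \eqref{eq:zig} is a hands-on form of the connective cover in Beilinson's $t$-structure, which underlies Deligne's d\'ecalage; see Ariotta \cite{Ari} and Antieau \cite{Ant}. We use no theorem about that $t$-structure. Our contribution is to apply this operation to the sliding windows.

A short further argument gives an invariance statement that was left open in \cite[Introduction and \S1.5]{Bon}.

\begin{THMB}
A continuation from $\scr F^0$ to $\scr F^1$ induces a map $\X(\scr F^0)\to\X(\scr F^1)$. If the underlying chain map is a homotopy equivalence, then this map is an equivalence of pro-objects. (See {\sc Thm.~\ref{thm:cont}}.)
\end{THMB}

The second theorem of \cite{Bon} applies Theorem~A to monotone Lagrangians. It rests in addition on geometric input: smooth gluing, index theory, and a local model for clean intersections. We neither reprove nor simplify that input. In {\sc\S\ref{ssec:lag}} we list it and deduce the application, now with an invariant pro-spectrum.

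\subsection*{Outline}
\begin{enumerate}
\item {\sc\S\ref{ssec:flow}} and {\sc\S\ref{ssec:state}} contain the definitions and the precise form of Theorem~A.
\item {\sc\S\ref{ssec:win}} is the classical construction of the windows.
\item {\sc\S\ref{ssec:glue}} is the new argument, whose key step is {\sc Lem.~\ref{lem:key}}. It completes the proof of Theorem~A.
\item {\sc\S\ref{ssec:comp}} checks that our invariants agree with those of \cite{Bon}.
\item {\sc\S\ref{sec:apps}} proves Theorem~B and treats monotone Lagrangians.
\end{enumerate}

\section{General construction}

Fix $N$ and $R$ as in Theorem~A, and put $k=\pi_0R$ and $T=\tau_{\le N-3}R$. We work in the stable $\infty$-category of left $T$-modules, with mapping spectra $\map_T$. All limits, colimits, quotients and tensor products are derived.

We use the following standard facts \cite[Prop.~7.1.1.13 and \S7.1.3]{HA}. The map $R\to T$ is one of $\bb E_1$-rings. Every $T$-module $Y$ sits in functorial cofiber sequences $\tau_{\ge d}Y\to Y\to\tau_{<d}Y$ with the usual effect on homotopy groups, and is the limit of its Postnikov tower. The $T$-modules concentrated in degree $0$ are the spectra $HA$, for $k$-modules $A$. Finally, by the definition of $T$,
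\begin{equation}\label{eq:amp}
\pi_i(T[d])=0\quad\text{unless}\quad d\le i\le d+N-3.
\end{equation}

\subsection{Truncated flow categories and their orientations}\label{ssec:flow}
The notions in this subsection are those of \cite[\S1.1, \S1.3]{Bon}.

\begin{DEF}[Truncated flow categories]
An \keywd{$N$-truncated flow category} $\scr F$ has a set of generators $I$, ordered as a possibly infinite interval of $\bb Z$, and a degree function $\mu:I\to\bb Z$ with finite fibers. Call a pair $x<y$ \keywd{allowed} if $\mu(x)-\mu(y)<N$. Each allowed pair has a compact smooth manifold with corners $\scr M_{xy}$ of dimension $\mu(x)-\mu(y)-1$, empty if this number is negative. Its boundary consists of faces
\[ \partial^u\scr M_{xy}\cong\scr M_{xu}\times\scr M_{uy},\qquad x<u<y, \]
and these identifications are associative. (If one factor is undefined, then the other is empty, and so is the face.)
\end{DEF}

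\begin{DEF}[Embeddings and orientations]
Given finite-dimensional coordinate spaces $V_u$, let
\[ \E_{xy}=V_x\times[0,\infty)\times V_{x+1}\times\cdots\times[0,\infty)\times V_{y-1}. \]
There is one corner coordinate $t_u$ for each $x<u<y$, and the face $\partial^u\E_{xy}=\{t_u=0\}$ is $\E_{xu}\times\E_{uy}$. An \keywd{embedding} of $\scr F$ consists of embeddings $\scr M_{xy}\subset\E_{xy}$ which preserve the strata, are transverse to them, and restrict to product embeddings on faces. Choose $e:I\to\bb Z$ with $e(u+1)-e(u)=\dim V_u+1$, and put $\nu=e+\mu$. Then $\dim\E_{xy}=e(y)-e(x)-1$, and $\scr M_{xy}$ has codimension $\nu(y)-\nu(x)$.

We model the Thom space of the normal bundle by the homotopy quotient $\Th_{xy}=\E_{xy}/(\E_{xy}\smallsetminus\scr M_{xy})$. The face inclusions induce products $\Th_{xu}\wedge\Th_{uy}\to\Th_{xy}$, compatible with the \keywd{collapse maps} $\E^+_{xy}\to\Th_{xy}$ out of the one-point compactifications. An \keywd{$R$-orientation} is a system of Thom classes
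\[ \Th_{xy}\to R[\nu(y)-\nu(x)], \]
one for each allowed pair, which is multiplicative up to coherent homotopy, i.e.\ an $\bb E_1$-map. Orientations are carried along isotopies of the embedding, and along \keywd{stabilizations}, which replace $V_u$ by $V_u\oplus V'_u$.
\end{DEF}

\subsection{Steenrod action and generalized Floer (co)homology}\label{ssec:state}

\begin{DEF}[Floer complex]
If $\mu(x)-\mu(y)=1$, then $\scr M_{xy}$ is a finite set in the interior of $\E_{xy}$. The collapse followed by the Thom class is a map from the sphere $\E_{xy}^+/\partial$ to $R[\nu(y)-\nu(x)]$, and so defines $\#\scr M_{xy}\in k$. To fix signs, we give $\E_{xy}$ its product orientation multiplied by $(-1)^{e(y)}$. The \keywd{Floer complex} $\CF_*(\scr F)$ is the free graded left $k$-module on $I$, with $\partial x=\sum_y\#\scr M_{xy}\cdot y$. Its (co)homology with coefficients in a right (left) $k$-module $A$ is written $\HF_*(\scr F;A)$, respectively $\HF^*(\scr F;A)$.
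\end{DEF}

\begin{DEF}[Steenrod algebra]
For a left $T$-module $Z$, the \keywd{Steenrod algebra} is $\scr A^*_Z(T)=\pi_{-*}\map_T(Z,Z)$. We write $\scr A^*_A(T)$ when $Z=HA$. A module is \keywd{bounded} if only finitely many of its homotopy groups are nonzero.
\end{DEF}

\begin{THM}[Floer pro-spectrum]\label{thm:main}
An $R$-oriented $N$-truncated flow category $\scr F$ determines a tower of $T$-modules
\[ \X(\scr F)=(\cdots\to X_{\ge a-1}\to X_{\ge a}\to\cdots), \]
independent of the embedding up to canonical equivalence, with the following properties.
\begin{enumerate}
\item For a bounded left, respectively right, $T$-module $Z$ and each $q$, the systems in
\[ Z^q(\scr F):=\colim_{a\to-\infty}\pi_{-q}\map_T(X_{\ge a},Z),\qquad Z_q(\scr F):=\lim_{a\to-\infty}\pi_q(Z\otimes_TX_{\ge a}) \]
are eventually constant.
\item For $Z=HA$, these groups are $\HF^q(\scr F;A)$ and $\HF_q(\scr F;A)$.
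\end{enumerate}
In particular, composition makes $Z^*(\scr F)$ a graded $\scr A^*_Z(T)$-module, and $\HF^*(\scr F;A)$ a graded $\scr A^*_A(T)$-module.
\end{THM}

The proof occupies the next two subsections.

\subsection{The Cohen--Jones--Segal construction on a window}\label{ssec:win}

\begin{DEF}[Subquotients]
A set $B\subset I$ is \keywd{closed} if $y\in B$ whenever $x\in B$ and $\scr M_{xy}$ is defined and nonempty. In that case $B_{\le b}=\{x\in B:\mu(x)\le b\}$ is closed too. A \keywd{subquotient} $S=S^+/S^-$ is a pair of closed sets $S^-\subset S^+$. Its generators are the elements of $S^+\smallsetminus S^-$, and we write $x\in S$ for these. Subquotients form a poset under inclusion of pairs. The subquotients
\[ S_{[a,b]}=(S^-\cup S^+_{\le b})/(S^-\cup S^+_{\le a-1}),\qquad S_{\ge a}=S_{[a,\infty]}, \]
defined for $a\le b+1$, retain the generators of $S$ in the indicated degrees. They are increasing in $S$, $a$ and $b$. We call $S$ \keywd{short} if it has finitely many generators and their degrees differ by less than $N$.
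\end{DEF}

The next proposition is the construction of \cite{CJS,Coh}, written as a tensor product so that it accepts homotopy coherent input. Only its statement is used in the gluing argument.

\begin{PROP}[Windows]\label{prop:win}
There is a functor $K$ from short subquotients to $T$-modules, independent of the embedding up to canonical equivalence, such that:
\begin{enumerate}
\item If all generators of $S$ have degree $d$, then $K(S)=\bigoplus_{x\in S}T[d]$, naturally in $S$.
\item If $B\subset B'\subset B''$ are closed and $B''/B$ is short, then
\[ K(B'/B)\to K(B''/B)\to K(B''/B') \]
is a cofiber sequence, with null-homotopy given by $K(B'/B')=0$.
\item The connecting map $K(S_{[d,d]})\to K(S_{[d-1,d-1]})[1]$ has matrix $(\#\scr M_{xy})$, up to a sign depending only on $d$.
\end{enumerate}
\end{PROP}

\begin{proof}
\emph{A right module.} The spaces $\E^+_{xy}$, with identities adjoined, form a category $\scr E$ on the object set $I$, enriched in pointed spaces. So do the $\Th_{xy}$, if we put $\Th_{xy}=*$ for pairs which are not allowed, and the collapse maps form a functor $\scr E\to\Th$. Let $P(x)=T[\nu(x)]$. Right multiplication by the Thom classes gives coherently associative $T$-linear maps $P(x)\otimes\Th_{xy}\to P(y)$ for allowed pairs.

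For short $S$, let $P_S(x)$ be $P(x)$ if $x\in S$, and $0$ otherwise. We claim that $P_S$ is a right $\Th$-module, and hence a right $\scr E$-module, functorially in $S$. What must be specified are the maps and coherence homotopies
\[ P_{S_0}(x_0)\otimes\Th_{x_0x_1}\otimes\cdots\otimes\Th_{x_{r-1}x_r}\to P_{S_m}(x_r),\qquad S_0\le\cdots\le S_m. \]
If the source or target is zero, the space of such maps is contractible and there is nothing to specify. Otherwise $x_0\in S_0^+$, $x_r\notin S_m^-$, and all $\scr M_{x_ix_{i+1}}$ are nonempty. By closedness, every $x_i$ lies in $S_0^+\smallsetminus S_m^-$, hence in every $S_j$. Thus all pairs in the chain are allowed, all $P_{S_j}(x_i)$ equal $P(x_i)$, and the orientation provides the data for this chain and all its subchains. This proves the claim.

\emph{A left module.} Fix $\omega\in I$. Put $\F_x=\E_{x\omega}\times[0,\infty)$ for $x<\omega$, and let $\F_\omega$ be a point. Then $\F_x$ has dimension $e(\omega)-e(x)$, and faces $\partial^u\F_x=\E_{xu}\times\F_u$ for $x<u\le\omega$. So there is a left $\scr E$-module $F^\omega$ whose value is the spectrum $\F_x^+[-e(\omega)]$ at $x\le\omega$, and $0$ at $x>\omega$. Form the bar construction $P_S\otimes_{\scr E}F^\omega$.

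Filter $F^\omega$ by the submodules $F^\omega_j$ which consist of everything at $x\ge j$, and of the faces $\partial^u$ with $u\ge j$ at $x<j$. For $j\le\omega$, the quotient $F^\omega_j/F^\omega_{j+1}$ is the free module $\scr E(-,j)\otimes(\F_j^+/\partial)[-e(\omega)]$ on a sphere of dimension $-e(j)$. Therefore $P_S\otimes_{\scr E}F^\omega$ is built from one cell
\[ P(j)[-e(j)]=T[\mu(j)] \]
for each $j\in S$ with $j\le\omega$. Collapsing the last face gives $F^{\omega+1}/F^{\omega+1}_{\omega+1}\simeq F^\omega$. The resulting inverse system of tensor products is constant once $\omega\ge\max S$, and we define
\[ K(S)=\lim_\omega\,P_S\otimes_{\scr E}F^\omega. \]

\emph{The three properties.} In case (1), $P_S$ is a sum of modules concentrated at single generators, each of which contributes $T[d]$. Property (2) holds objectwise for the modules $P_S$, and so it holds for $K$. In (3), the cell of $x$ is attached to that of $y$ along the face $\E_{xy}\times\F_y$, by the action $P(x)\otimes\E_{xy}^+\to P(y)$. This is the collapse followed by the Thom class. The face occurs in $\partial\F_x$ with sign $(-1)^{e(y)-e(x)}$, and moving $\partial$ past $P(x)$ contributes $(-1)^{\nu(x)}$. The matrix entry is thus $(-1)^d\#\scr M_{xy}$.

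\emph{The embedding.} An isotopy changes $\scr E\to\Th$ by a homotopy. A stabilization smashes all terms of the bar construction with one and the same sphere, which the shift by $-e(\omega)$ removes. Neither move changes $K$, and any two embeddings are related by such moves. Indeed, write them as $(f,t)$ and $(f',t')$, separating the vector and corner coordinates. After adding a summand $\bb R$ to each $V_u$ and copying $t_u$ into it by a linear isotopy, we may assume that $f$ alone is an embedding, and likewise $f'$. The straight line from $(f,0,t)$ to $(0,f',t')$ is then an isotopy. The same formula joins any finite number of embeddings by a simplex, so the resulting equivalences are coherent.
\end{proof}

\subsection{Gluing the windows}\label{ssec:glue}
Let $S$ be any subquotient whose generators have degrees bounded below. Put
\[ W_d=K(S_{[d-N+1,\,d]}),\qquad C_d=K(S_{[d,d]})=\bigoplus_{x\in S,\ \mu(x)=d}T[d]. \]
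Both vanish for $d\ll0$. Functoriality gives maps $W_{d-1}\to W_d\to C_d$, whose composite factors through $K(S_{[d,d-1]})=0$.

\begin{LEM}[Sliding the window]\label{lem:key}
The sequence $\tau_{\ge d-1}W_{d-1}\to\tau_{\ge d-1}W_d\to C_d$ is a cofiber sequence.
\end{LEM}

\begin{proof}
The map $W_{d-1}\to W_d$ factors through the overlap $U=K(S_{[d-N+1,\,d-1]})$, and we have cofiber sequences
\[ C_{d-N}\to W_{d-1}\to U,\qquad U\to W_d\to C_d, \]
where $C_{d-N}=0$ if $N=\infty$. By \eqref{eq:amp}, $C_{d-N}$ has no homotopy in degrees $\ge d-2$. The first sequence therefore gives $\tau_{\ge d-1}W_{d-1}\simeq\tau_{\ge d-1}U$.

By \eqref{eq:amp} again, $C_d$ has no homotopy in degrees $\le d-1$. The second sequence therefore gives $\tau_{<d-1}U\simeq\tau_{<d-1}W_d$. Hence $\tau_{\ge d-1}U\to\tau_{\ge d-1}W_d$ has the same cofiber as $U\to W_d$, namely $C_d$.
\end{proof}

\begin{DEF}[The glued module]
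Let $X(S)$ be the colimit of the zigzag \eqref{eq:zig}, and $X_d$ the colimit of the part ending at $\tau_{\ge d-1}W_d$. Explicitly, $X_d=0$ for $d\ll0$, and
\[ X_d=X_{d-1}\sqcup_{\tau_{\ge d-1}W_{d-1}}\tau_{\ge d-1}W_d,\qquad X(S)=\colim_dX_d, \]
where the pushout uses the composite $\tau_{\ge d-1}W_{d-1}\to\tau_{\ge d-2}W_{d-1}\to X_{d-1}$. These are functors of $S$.
\end{DEF}

\begin{EXP}
Let $N=3$, so that $T$-modules are chain complexes over $k$. Then $\tau_{\ge d}W_d$ is the module of $d$-cycles, and $\tau_{\ge d-1}W_d$ is the two-term complex mapping $d$-chains to $(d-1)$-cycles. The zigzag reassembles the Floer complex by gluing these two-term complexes along the cycles.
\end{EXP}

\begin{PROP}[Cell structure]\label{prop:cell}
We have $X_d/X_{d-1}\simeq C_d$, naturally in $S$. The cellular differential $C_d\to X_{d-1}[1]\to C_{d-1}[1]$ is the Floer differential, up to a sign depending only on $d$.
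\end{PROP}

\begin{proof}
Consider the commutative diagram
\[\begin{tikzcd}
X_{d-1}\rar & X_d\rar & C_d\\
\tau_{\ge d-1}W_{d-1}\uar\dar\rar & \tau_{\ge d-1}W_d\uar\dar\rar & C_d\uar[equal]\dar[equal]\\
C_{d-1}\rar & K(S_{[d-1,d]})\rar & C_d .
\end{tikzcd}\]
The middle row is a cofiber sequence by {\sc Lem.~\ref{lem:key}}, and the top row is its pushout. This proves the first claim. The lower half is a map of cofiber sequences, by functoriality of $K$. The composite $\tau_{\ge d-1}W_{d-1}\to X_{d-1}\to C_{d-1}$ is the lower left vertical arrow, by the upper right square for $d-1$. So the cellular differential is the connecting map of the bottom row, which is given by {\sc Prop.~\ref{prop:win}}(3).
\end{proof}

\begin{proof}[Proof of {\sc Thm.~\ref{thm:main}}]
For any subquotient $S$, let $\X(S)$ be the tower $a\mapsto X(S_{\ge a})$. Define $\X(\scr F)=\X(I/\varnothing)$, with terms $X_{\ge a}$. It is built functorially from $K$, so it does not depend on the embedding.

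By {\sc Prop.~\ref{prop:cell}}, the map $X_{\ge a}\to X_{\ge a+1}$ is an equivalence on every filtration quotient but the $a$-th, where it is $C_a\to0$. Its fiber is therefore $C_a$, a finite sum of copies of $T[a]$. Since
\begin{equation}\label{eq:onecell}
\pi_{-q}\map_T(T[a],Z)=\pi_{a-q}Z,\qquad\pi_q(Z\otimes_TT[a])=\pi_{q-a}Z,
\end{equation}
and $Z$ is bounded, part (1) follows.

For $Z=HA$, formula \eqref{eq:onecell} says that the $d$-th filtration quotient of $X_{\ge a}$ has (co)homology only in degree $d$, where it is the Floer (co)chain group if $d\ge a$. Moreover, the quotient of $X_{\ge a}$ by its $d$-th stage is $(d+1)$-connective. So, as for a CW complex, the (co)homology of $X_{\ge a}$ is that of its cellular complex. By {\sc Prop.~\ref{prop:cell}}, this is Floer (co)homology in all degrees $q>a$, which proves (2).
\end{proof}

\begin{RMK}[Exactness]\label{rmk:exact}
For closed sets $B\subset B'\subset B''$, the sequence
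\[ \X(B'/B)\to\X(B''/B)\to\X(B''/B') \]
is levelwise a cofiber sequence, because it is a split one on each filtration quotient. We get long exact sequences for the groups $Z^*(S)$ and $Z_*(S)$ defined from $\X(S)$. By \eqref{eq:onecell}, $Z^q(S)$ and $Z_q(S)$ vanish unless $S$ meets a certain finite set of generators, which depends only on $q$ and the bounded module $Z$. In particular, any sufficiently long finite segment of $I$ computes $Z^q(\scr F)$ and $Z_q(\scr F)$.
\end{RMK}

\subsection{Comparison with the earlier construction}\label{ssec:comp}

\begin{PROP}[A cell module is determined by its windows]\label{prop:comp}
Let $Y=\colim Y_d$ be a filtered $T$-module, with $Y_d=0$ for $d\ll0$ and $Y_d/Y_{d-1}$ a sum of copies of $T[d]$. Then the zigzag \eqref{eq:zig} for $W_d=Y_d/Y_{d-N}$ has colimit naturally equivalent to $Y$.
\end{PROP}

\begin{proof}
By \eqref{eq:amp}, $Y_{d-N}$ has no homotopy in degrees $\ge d-2$. So $\tau_{\ge d-1}Y_d\simeq\tau_{\ge d-1}W_d$, and we may replace $W_d$ by $Y_d$ in the zigzag. This gives compatible maps $X_d\to Y_d$. They are equivalences on filtration quotients, by the second paragraph of the proof of {\sc Lem.~\ref{lem:key}} applied to $Y_{d-1}\to Y_d$.
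\end{proof}

\begin{RMK}\label{rmk:agree}
Suppose that, on a finite segment $S$ of $I$, the maps $\E^+_{xy}\to T[\nu(y)-\nu(x)]$ have been extended multiplicatively to all pairs. Let $Y$ be the resulting Cohen--Jones--Segal module, filtered by degree. The quotient $Y_d/Y_{d-N}$ involves only allowed pairs, so it is our $W_d$, and $Y\simeq X(S)$. This applies to the extensions chosen in \cite[\S1.5]{Bon}. Thus the functor $X$ also recovers the diagram of segments used there, and by {\sc Rmk.~\ref{rmk:exact}} the groups and operations of the two papers coincide. It applies as well when $S$ comes from an untruncated $R$-oriented flow category. In that case $X(S)$ is the base change to $T$ of the usual $R$-module.
\end{RMK}

\section{Applications to monotone Lagrangians}\label{sec:apps}

\subsection{Invariance of the pro-spectrum}
The generators of a subquotient $S$ of an oriented truncated flow category $\scr G$ span another one, $\scr G|_S$. Its moduli spaces miss the faces $\partial^u$ with $u\notin S$, so we embed it by deleting those faces and identifying $(0,\infty)$ with $\bb R$. Collapsing the deleted faces maps the bar constructions for $\scr G$ to those for $\scr G|_S$, by an equivalence on each cell. Hence $\X(S)\simeq\X(\scr G|_S)$. Note also that raising all degrees by one suspends $P$, and therefore suspends the pro-object $\X$.

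\begin{DEF}[Continuations, cf.\ {\cite[\S2.5]{Bon}}]
A \keywd{continuation} from $\scr F^0$ to $\scr F^1$ is an $R$-oriented $N$-truncated flow category $\scr G$, on a set $I$, together with a closed set $B\subset I$ such that $\scr G|_{B/\varnothing}$ is $\scr F^1$ and $\scr G|_{I/B}$ is $\scr F^0$ with degrees raised by one. Then $\CF_*(\scr G)$ is the cone of a chain map $\CF_*(\scr F^0)\to\CF_*(\scr F^1)$, the \keywd{underlying chain map}.
\end{DEF}

\begin{THM}[Invariance]\label{thm:cont}
A continuation induces a map of pro-$T$-modules $\X(\scr F^0)\to\X(\scr F^1)$ with cofiber $\X(\scr G)$. It is an equivalence if the underlying chain map is a homotopy equivalence over $k$.
\end{THM}

\begin{proof}
The map is obtained by rotating the cofiber sequence of {\sc Rmk.~\ref{rmk:exact}} for $\varnothing\subset B\subset I$. It remains to show that $\X(\scr G)$ is the zero pro-object when $\CF_*(\scr G)$ is contractible. We show that each transition map $X_{\ge a}\to X_{\ge a+1}$ of this tower is null.

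By contractibility, the cellular cohomology of $X_{\ge a}$ with any coefficients $A$ is concentrated in degree $a$. So $\map_T(X_{\ge a},HA[m])$ has homotopy only in degree $m-a$. The Postnikov layers of $X_{\ge a+1}$ have the form $HA[m]$ with $m\ge a+1$. By induction, the spectra $\map_T(X_{\ge a},\tau_{\le m}X_{\ge a+1})$ have $\pi_0=0$, and their $\pi_1$ is constant for $m\ge a+1$. The Milnor sequence now gives $\pi_0\map_T(X_{\ge a},X_{\ge a+1})=0$.
\end{proof}

This last vanishing is an instance of the orthogonality familiar from Bondarko's weight structures \cite{Bond}. See Nikolaus--P\"utzst\"uck \cite{NP} for a general theory of unbounded cell objects in that language.

\subsection{The Lagrangian pro-spectrum}\label{ssec:lag}
Let $L$ be a closed embedded monotone Lagrangian of dimension $n$ in a closed symplectic manifold $M$. Assume that $\pi_1(M,L)=0$, that $\pi_2(M,L)=\bb Z$, and that the minimal Maslov number $N$ is at least $3$. Fix a \keywd{$U$-brane}, i.e.\ a null-homotopy of the map $L\times_M^hL\to BO$ classifying ${\rm pr}_1^*TL-{\rm pr}_2^*TL$. It is \keywd{diagonal-respecting} if on constant paths it is homotopic to the tautological one. Take $R=MU$.

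We quote three geometric facts from \cite[\S\S2.2--2.6]{Bon}, where they are derived from work of Large \cite{Lar}, Porcelli--Smith \cite{PS2}, Po\'zniak \cite{Poz} and others.
\begin{enumerate}
\item[(a)] For a non-degenerate Hamiltonian $H$ and generic $J$, the capped chords and Floer strips form an $MU$-oriented $N$-truncated flow category $\scr F(H,J)$, ordered by decreasing action. Recapping acts on it, shifting degrees by $N$.
\item[(b)] The continuation strips between two such choices form a continuation, whose chain map is a homotopy equivalence over $\bb Z$. (To order its generators as an interval of $\bb Z$, add a large constant to the action on the source.)
\item[(c)] Suppose that $L$ meets its time-one image under $H$ cleanly, and list the capped components $\Gamma_p$, $p\in\bb Z$, by increasing action. For a suitable perturbation, the action filters the generators by closed sets $B_p$. Each $B_p/B_{p-1}$ is the truncation of a finite untruncated $MU$-oriented flow category, whose module is the Thom spectrum $\Gamma_p^{\xi_p}$ of an $MU$-local system $\xi_p$. For a diagonal-respecting brane, $\xi_p$ comes from a virtual bundle. If also $H=0$, this bundle is trivial of rank $pN$.
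\end{enumerate}

\begin{COR}[Monotone Lagrangians]\label{cor:lag}
Given {\rm(a)--(c)}, let $Z$ be a bounded module over $T=\tau_{\le N-3}MU$.
\begin{enumerate}
\item Up to equivalence, the pro-$T$-module $\X(\scr F(H,J))$ is independent of $H$ and $J$. Hence so are its $N$-periodic homology $\HF_*(M,L;Z)$ and its cohomology $\HF^*(M,L;Z)$, the latter as an $\scr A_Z^*(T)$-module.
\item A clean intersection gives an Oh--Po\'zniak spectral sequence of $\scr A_Z^*(T)$-modules
\[ E_1^{p,q}=\pi_{-q}\map_{MU}(\Gamma_p^{\xi_p},Z)\ \Longrightarrow\ \HF^q(M,L;Z),\qquad\deg d_r=(r,1). \]
\item If the brane is diagonal-respecting and $Z^*({\rm pt})$ lies in degrees $[d^-,d^+]$, there is an Albers--PSS isomorphism $\HF^q(M,L;Z)\cong Z^q(L)$, compatible with operations, for $n-N+2+d^+\le q\le N-2+d^-$.
\end{enumerate}
The homological versions of {\rm(2)} and {\rm(3)} hold as well.
\end{COR}

\begin{proof}
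Part (1) follows from (a), (b) and {\sc Thm.~\ref{thm:cont}}. For (2), take the exact couple which {\sc Rmk.~\ref{rmk:exact}} associates to the sets $B_p$. By that remark, $Z^q(B_p/\varnothing)$ is zero for $p\ll0$ and equals $\HF^q(M,L;Z)$ for $p\gg0$, which gives convergence. The first page is identified by (c) and {\sc Rmk.~\ref{rmk:agree}}. For (3), take $H=0$, so that $E_1^{p,q}=Z^{q-pN}(L)$. In the stated range, only the column $p=0$ can be nonzero in total degrees $q-1$, $q$ and $q+1$. The arguments for homology are the same.
\end{proof}

\begin{RMK}[Further directions]
We have not shown that the equivalence in {\sc Cor.~\ref{cor:lag}}(1) is independent of the continuation data. A homotopy between two continuations has moduli spaces of one dimension higher, so bubbling in the top dimension would have to be examined again.
\end{RMK}

\end{document}
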